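\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\mb}{mb}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\RSS}{RSS}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cP}{\mathcal{P}}

\title[Learning Strongly Faithful Gaussian DAGs]{The Minimax Sample Size for Learning Strongly Faithful Gaussian DAGs}
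\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many observations are needed to learn the Markov equivalence class of a Gaussian directed acyclic graph (DAG) under $\lambda$-strong faithfulness. For $p$ nodes with at most $d$ parents each, we show that the minimax sample size is of order $(d+\log p)/\lambda^{2}$ whenever $d\lesssim\lambda^{-1}+\log p$. This restriction is automatic if the class allows a node to have $d$ independent parents. Optimal rates were previously known only for polyforests, and the standard guarantee for the PC algorithm is $\Delta\log p/\lambda^{2}$, where $\Delta\ge d$ is the maximum degree. Our upper bound needs no assumption on out-degrees or eigenvalues. Its proof uses backward elimination and neighbourhood regression, whose monotonicity also lets us control all orderings of all equivalent DAGs at once. Our lower bound embeds an error-correcting code in the partial correlations of a well-conditioned Gaussian vector. It shows that learning a general DAG can be polynomially harder than testing one conditional independence. We also trace the term $d/\lambda^{2}$ to the undirected cliques of the essential graph.
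\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Under faithfulness, observational data identify a directed acyclic graph (DAG) up to Markov equivalence, and estimating the equivalence class is the basic task of causal discovery \citep{spirtes2000}. Faithfulness alone gives no finite-sample guarantee. The usual remedy is \emph{$\lambda$-strong faithfulness}, which keeps the relevant partial correlations at distance $\lambda$ from zero \citep{zhang2003}. In this setting the PC algorithm succeeds on Gaussian data with
\begin{align}
\label{eq:pc}
n\gtrsim\frac{\Delta\log p}{\lambda^{2}}
\end{align}
observations, where $p$ is the number of nodes and $\Delta$ is the maximum degree. This is the result of \citet{kalisch2007}, in the form given by \citet{uhler2013}.

The optimal rate is known for polytrees and polyforests, where it is $\log p/\lambda^{2}$ \citep{wang2024,gao2025}. For general DAGs it has remained open. We show that neither of these two rates is the answer. With at most $d$ parents per node, the minimax sample size is of order
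\begin{align}
\label{eq:rate}
\frac{d+\log p}{\lambda^{2}},
\end{align}
provided that $d\lesssim\lambda^{-1}+\log p$. The upper bound holds without this proviso.

\subsection{Background}

Let $X\sim\mathcal{N}_{p}(0,\Sigma)$, with $\Sigma\succ0$, be Markov to a DAG $G$ on $[p]=\{1,\ldots,p\}$. We observe $n$ independent copies of $X$ and wish to output a member of $[G]$, the set of DAGs with the same $d$-separations as $G$. For distinct nodes $i,j\notin S$, we call $(i,j\mid S)$ a \emph{triple} and write $\rho_{ij|S}$ for its partial correlation. The distribution is \emph{$\lambda$-strongly faithful} to $G$ if $|\rho_{ij|S}|\ge\lambda$ for every triple that is not $d$-separated. Our upper bound uses only a small part of this assumption (Condition~\ref{cond:sf}).

\subsection{Motivation}

The numerator in \eqref{eq:pc} comes from a union bound over all conditioning sets of size $\Delta$. This raises three questions:
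\begin{enumerate}
\item \emph{Minimax rates.} Must the degree multiply $\log p$? Must it multiply $\lambda^{-2}$?
\item \emph{Graph structure.} Which feature of a graph makes it more expensive to learn than a polytree?
\item \emph{Testing versus learning.} For polyforests, learning costs a factor $\log p$ more than one conditional independence test \citep{gao2025}. Does this remain true for general DAGs?
\end{enumerate}

Section~\ref{sec:prelim} collects facts about equivalence classes and Section~\ref{sec:nhbd} defines the estimator. The main results are stated in Section~\ref{sec:results} and applied to the three questions in Section~\ref{sec:app}. Section~\ref{sec:comparison} compares them with earlier results, and Section~\ref{sec:discussions} describes what is left open. Section~\ref{sec:proofs} derives the theorems from three technical statements, which are proved in the appendices.

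\subsection{Previous work}

Besides the PC algorithm, high-dimensional consistency is known for greedy equivalence search \citep{nandy2018} and for Bayesian selection \citep{zhou2023}, under further sparsity assumptions. These results are upper bounds. Information-theoretic limits for general graphs have been studied in models where the DAG itself is identifiable, such as those with equal error variances \citep{gao2022,daskalakis2025}. There the ordering is found by comparing variances, and equivalence classes play no role.

Another line of work counts queries to an exact conditional independence oracle. \citet{mokhtarian2021} remove one node at a time using Markov boundaries, and need $O(p^{2}+pd^{2}2^{d})$ queries. \citet{zhang2024} and \citet{franquesa2026} show that the number of queries must be exponential in the size of the largest undirected clique of the essential graph. Query lower bounds do not limit the sample size, since one sample can answer many queries.

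Theorem~\ref{thm:uniform} draws on the analysis of neighbourhood regression by \citet{aragam2015}. They observe that the sets on which a node can be regressed fall into classes with a common population regression, and that each class has a largest member. Success of a penalized estimator on the largest member implies success on the whole class. They use this to study score-based estimators without faithfulness, and do not consider minimax rates or the recovery of Markov equivalence classes.

\subsection{Contributions}

\begin{enumerate}
\item \emph{Uniform control} (Theorem~\ref{thm:uniform}). We apply the monotonicity argument of \citet{aragam2015} to the Markov equivalence class. Penalized regression then recovers the parent sets for every ordering of every equivalent DAG simultaneously, at the rate \eqref{eq:rate}.
\item \emph{An upper bound} (Theorem~\ref{thm:upper}). Combining this with a small family of tests, we learn $[G]$ at the rate \eqref{eq:rate}, and faster when the undirected cliques are small.
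\item \emph{A lower bound} (Theorem~\ref{thm:lower}). We construct $e^{\Omega(d)}$ strongly faithful Gaussian models that have different equivalence classes but lie within Kullback--Leibler (KL) divergence $O(\lambda^{2})$ of each other. Hence no estimator avoids the term $d/\lambda^{2}$.
\end{enumerate}

\subsection*{Notation and terminology}
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute. The parents of $v$ in a DAG $H$ are denoted by $\pa_{H}(v)$. A set of nodes is \emph{ancestral} if it contains the parents of its members. A \emph{v-structure} is a pattern $i\to k\leftarrow j$ with $i$ and $j$ nonadjacent. For a matrix $A$, we write $|A|$ for the matrix of absolute values, and inequalities between matrices are entrywise.

\section{Preliminaries}
\label{sec:prelim}

An edge of $G$ is \emph{reversible} if it occurs with both orientations in $[G]$. The \emph{essential graph} is obtained from $G$ by making the reversible edges undirected. An \emph{undirected clique} is a set of nodes that are pairwise joined by reversible edges. We use four standard facts.
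\begin{enumerate}
\item[(F1)] Two DAGs are equivalent if and only if they have the same skeleton and v-structures \citep{verma1990}.
\item[(F2)] An edge $i\to j$ is \emph{covered} if $\pa(j)=\pa(i)\cup\{i\}$. Reversing a covered edge gives an equivalent DAG, and any two equivalent DAGs are linked by a sequence of such reversals \citep{chickering1995}.
\item[(F3)] The essential graph has no partially directed cycle \citep{andersson1997}.
\item[(F4)] Let $H\in[G]$. In any topological order of $H$, a node is independent of its predecessors given its parents. Let $V\ni v$ be ancestral in $H$, and let $\mb_{H}(v,V)$ consist of the parents of $v$, its children in $V$, and the other parents of those children. Then $v$ is independent of the rest of $V$ given $\mb_{H}(v,V)$ \citep{lauritzen1996}.
\end{enumerate}

\begin{defn}
A \emph{family} is a pair $(v,B)$ with $B=\pa_{H}(v)$ for some $H\in[G]$.
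\end{defn}

The class $[G]$ can have superexponentially many members, but it has few families.

\begin{lemma}
\label{lem:families}
Suppose that $G$ has in-degree at most $d$ and no undirected clique with more than $s$ nodes.
\begin{enumerate}
\item[(a)] There are at most $p^{2}2^{s}$ families, and each has $|B|\le d$.
\item[(b)] Let $C$ be a clique of $H\in[G]$ whose members all have the same parents outside $C$. Orienting the edges inside $C$ along any order gives a member of $[G]$. In particular, $|C|\le s$.
\end{enumerate}
\end{lemma}

Every clique has at most $d+1$ nodes, so $s=d+1$ is always a valid choice. The next example shows why undirected cliques matter.

\begin{example}
\label{ex:hidden}
Take nodes $K\cup\{x,y\}$ and a set $S\subset K$. List the nodes of $S$ first, then $x$ and $y$, then $K\setminus S$. Let $G_{S}$ contain every forward edge except $x\to y$. A Gaussian vector is Markov to $G_{S}$ exactly when $\rho_{xy|S}=0$. The v-structures of $G_{S}$ are $x\to k\leftarrow y$ for $k\in K\setminus S$. By (F1), the $2^{|K|}$ choices of $S$ give different equivalence classes.
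\end{example}

\section{Neighbourhood regression}
\label{sec:nhbd}

\subsection{Penalized least squares and invariant sets}

For $v\notin S$, let $\varepsilon_{v}(S)=X_{v}-\E(X_{v}\mid X_{S})$ and let $\sigma_{v}^{2}(S)$ be its variance. Given $m$ observations, let $\RSS_{v}(S)$ be the residual sum of squares from regressing $X_{v}$ on $X_{S}$. For $S\subset U\not\ni v$, put
\begin{align*}
\ell_{v}(S,U)=\log\frac{\sigma_{v}^{2}(S)}{\sigma_{v}^{2}(U)},
\qquad
\hl_{v}(S,U)=\log\frac{\RSS_{v}(S)}{\RSS_{v}(U)}.
\end{align*}
Note that $\ell_{v}(S,S\cup\{u\})=-\log(1-\rho_{vu|S}^{2})\ge\rho_{vu|S}^{2}$. For a neighbourhood $T\not\ni v$ and a penalty $\gamma>0$, define
\begin{align}
\label{eq:pls}
\hB_{v}(T)\in\argmin_{S\subset T,\;|S|\le d}\;\log\RSS_{v}(S)+\gamma|S|.
\end{align}

For a family $(v,B)$, let
\begin{align*}
M_{v}(B)=\{u\ne v:\cov(\varepsilon_{v}(B),X_{u})=0\}.
\end{align*}
Every $T$ with $B\subset T\subset M_{v}(B)$ has $\varepsilon_{v}(T)=\varepsilon_{v}(B)$. In the language of \citet{aragam2015}, these are \emph{invariant sets} and $M_{v}(B)$ is the largest one. By (F4), if $B=\pa_{H}(v)$, then the predecessors of $v$ in any topological order of $H$ form an invariant set. Their monotonicity lemma takes the following form here.

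\begin{lemma}
\label{lem:monotone}
If $B$ is the unique minimizer in \eqref{eq:pls} for $T=M_{v}(B)$, then it is the unique minimizer for every $T$ with $B\subset T\subset M_{v}(B)$.
\end{lemma}

This is immediate, because shrinking $T$ removes competitors and keeps $B$ feasible.

\subsection{Backward elimination}
\label{subsec:estimator}

Split the data into two halves of size $m=\lfloor n/2\rfloor$. The regressions \eqref{eq:pls} use the first half. The second half is used for tests: a triple $(i,j\mid S)$ is \emph{declared dependent} if $\hl_{i}(S,S\cup\{j\})>\gamma$, and is declared independent otherwise.

Start with $V=[p]$. Go through the nodes $v\in V$ in any order determined by $V$ and the first half. For each $v$, put $B=\hB_{v}(V\setminus\{v\})$ and $W=B\cup\{v\}$, and form two lists of triples:
\begin{enumerate}
\item[(L1)] $(v,u\mid B)$ for all $u\in V\setminus W$;
\item[(L2)] $\big(i,j\mid W\setminus(R\cup\{i,j\})\big)$ for all $R\subset B$ with $|R|\le s$ and all distinct $i,j\in W\setminus R$.
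\end{enumerate}
Accept $v$ if every triple in (L1) is declared independent and every triple in (L2) is declared dependent. The first accepted node receives the parent set $B$ and is deleted from $V$. Repeat until $V$ is empty, and call the resulting DAG $\hG$. If no node is accepted at some stage, output the empty graph.

The first list checks that $B$ contains the Markov boundary of $v$ in $V$. The second checks that $v$ can be placed last. Removing sinks in this way goes back to \citet{dor1992}, and our tests are close in spirit to those of \citet{mokhtarian2021}.

\section{Main results}
\label{sec:results}

\subsection{Assumptions}

Call $(i,j\mid S)$ \emph{structural} if $i$ and $j$ are adjacent, or if $S$ contains the middle node of a v-structure $i\to k\leftarrow j$. By (F1), this depends only on $[G]$.

\begin{condition}
\label{cond:sf}
Every structural triple with $|S|\le2d$ satisfies $|\rho_{ij|S}|\ge\lambda$.
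\end{condition}

Structural triples are not $d$-separated, so $\lambda$-strong faithfulness implies Condition~\ref{cond:sf}. The condition is much weaker: it says nothing about dependence along long paths, or about large conditioning sets.

For $2\le s\le d+1\le p$, let $\cP(p,d,s,\lambda)$ be the set of pairs $(G,\Sigma)$ such that $\mathcal{N}_{p}(0,\Sigma)$ is Markov to $G$, Condition~\ref{cond:sf} holds, $G$ has in-degree at most $d$, and its undirected cliques have at most $s$ nodes. Let $n^{*}(p,d,s,\lambda,\delta)$ be the least $n$ for which some estimator outputs a member of $[G]$ with probability at least $1-\delta$ throughout this class. From now on we take $\gamma=\lambda^{2}/2$.

\subsection{Uniform control}

\begin{thm}
\label{thm:uniform}
Let $(G,\Sigma)\in\cP(p,d,s,\lambda)$ and $m\ge4d$. With probability at least $1-4p^{5}2^{s}e^{-m\lambda^{2}/64}$, we have $\hB_{v}(T)=B$ for every family $(v,B)$ and every $T$ with $B\subset T\subset M_{v}(B)$.
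\end{thm}

In particular, the regressions recover every $H\in[G]$ from any of its topological orders, even one chosen after seeing the data.

\subsection{Upper bound}

\begin{thm}
\label{thm:upper}
Let $(G,\Sigma)\in\cP(p,d,s,\lambda)$ and $\delta\in(0,1)$. If
\begin{align*}
\lfloor n/2\rfloor\ge\max\bigg\{4d,\;\frac{64}{\lambda^{2}}\Big(s\log\frac{e(d+1)}{s}+\log\frac{8p^{5}}{\delta}\Big)\bigg\},
\end{align*}
then $\pr(\hG\in[G])\ge1-\delta$.
\end{thm}

\subsection{Lower bound}

\begin{thm}
\label{thm:lower}
Let $2\le s\le d+1\le p$, $p\ge4$, $0<\lambda\le1/2$ and $0<\delta\le1/8$. Then
\begin{align*}
n^{*}(p,d,s,\lambda,\delta)\gtrsim\frac{\min\{s,\lambda^{-1}\}+\log(p/\delta)}{\lambda^{2}}.
\end{align*}
This remains true on the subclass of models that are $\lambda$-strongly faithful, have maximum degree at most $d$, and have all eigenvalues of $\Sigma$ in $[1/2,2]$.
\end{thm}

The logarithmic term is standard, and the new part is $\min\{s,\lambda^{-1}\}/\lambda^{2}$.

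\section{Applications}
\label{sec:app}

Throughout this section the parameters are as in Theorem~\ref{thm:lower}.

\subsection{Minimax rates}

Taking $s=d+1$ removes the constraint on cliques, and the two bounds meet.

\begin{cor}
\label{cor:minimax}
If $d\le2\max\{\lambda^{-1},\log(p/\delta)\}$, then
\begin{align*}
n^{*}(p,d,d+1,\lambda,\delta)\asymp\frac{d+\log(p/\delta)}{\lambda^{2}}.
\end{align*}
The rate is the same if one assumes full strong faithfulness, maximum degree at most $d$, or eigenvalues in $[1/2,2]$, in any combination.
\end{cor}

The restriction on $d$ is forced as soon as the class contains the simplest model of in-degree $d$.

\begin{lemma}
\label{lem:range}
If Condition~\ref{cond:sf} holds and some node has $d\ge2$ mutually independent parents, then $d\le1+\lambda^{-1}$.
\end{lemma}

\subsection{Graph structure}

Suppose that $d\le2/\lambda$. Theorems~\ref{thm:upper} and~\ref{thm:lower} give
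\begin{align*}
\frac{s+\log(p/\delta)}{\lambda^{2}}
\;\lesssim\;n^{*}(p,d,s,\lambda,\delta)\;\lesssim\;
\frac{s\log(e(d+1)/s)+\log(p/\delta)}{\lambda^{2}}.
\end{align*}
Thus the cost beyond the polytree rate is governed by the largest undirected clique. When $s$ is bounded, the minimax rate is $\log(p/\delta)/\lambda^{2}$, however many cycles the skeleton has.

\subsection{Testing versus learning}

By Lemma~\ref{lem:tails} below, $O(d+\lambda^{-2})$ observations suffice to test $\rho_{ij|S}=0$ against $|\rho_{ij|S}|\ge\lambda$ when $|S|\le d$. Take $p=d+1$ and $\lambda=1/d$. One test then costs $O(d^{2})$ observations, whereas learning $[G]$ costs order $d^{3}$. The equivalence between testing and learning up to a factor $\log p$ therefore does not extend from polyforests to general DAGs.

\section{Comparison}
\label{sec:comparison}

\begin{enumerate}
\item Relative to \eqref{eq:pc}, Theorem~\ref{thm:upper} replaces the product $\Delta\log p$ by the sum $d+\log p$, and the total degree by the in-degree. The restricted strong faithfulness used for PC \citep{uhler2013} covers edges up to conditioning sets of size $\Delta$, and all unshielded triples. It implies Condition~\ref{cond:sf} when $\Delta\ge2d$. For smaller $\Delta$ the two are not comparable. Under full strong faithfulness both results apply, and Theorem~\ref{thm:lower} shows that ours is optimal in the range of Corollary~\ref{cor:minimax}.
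\item The lower bounds of \citet{wang2024} and \citet{gao2025} are of order $\log p/\lambda^{2}$. Theorem~\ref{thm:lower} is larger by a factor of order $d/\log p$ when $\log p\le d\le1/\lambda$ and $s=d+1$.
\item One can run the algorithm of \citet{mokhtarian2021} with partial correlation tests. It starts from the Markov boundaries of all nodes, which can have size $p-1$ even when $d=1$. We never condition on more than $d$ variables.
\item The uniform result of \citet{aragam2015} covers all orderings. It assumes that every ordering yields a sparse DAG, and its sample size contains the product of that sparsity and $\log p$. Theorem~\ref{thm:uniform} covers only the orderings compatible with $[G]$, and needs no assumption on the others.
\end{enumerate}

\section{Discussions}
\label{sec:discussions}

\subsection{Remaining gaps}

We do not determine the rate when $d\gg\lambda^{-1}+\log p$. By Lemma~\ref{lem:range}, every node with $d$ parents must then have dependent parents. For $1\ll s\ll d$ our bounds can differ by the factor $\log(e(d+1)/s)$. The models behind the term $d/\lambda^{2}$ share one skeleton, so we do not know whether this term is needed for estimating the skeleton alone.

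\subsection{Computation}

The estimator runs in time $p^{O(d)}$ for $n$ polynomial in $p$, and the main cost is the search in \eqref{eq:pls}. By Theorem~\ref{thm:uniform}, this search can be confined to any candidate set that contains the neighbours of $v$, even if the candidates were screened using the first half. We do not study such shortcuts here.

\section{Outline of proofs}
\label{sec:proofs}

\subsection{Uniform control}

All the probability needed for the upper bounds is in the following lemma.

\begin{lemma}
\label{lem:tails}
Let $S\subset U\not\ni v$, $\nu=m-|U|\ge1$ and $\ell=\ell_{v}(S,U)$.
\begin{enumerate}
\item[(a)] If $\ell=0$, then $\pr(\hl_{v}(S,U)\ge t)\le2^{|U\setminus S|/2}e^{-\nu t/4}$ for all $t>0$.
\item[(b)] If $\ell>0$, then $\pr(\hl_{v}(S,U)\le\ell/2)\le e^{-\nu\ell/32}$.
\end{enumerate}
\end{lemma}

As is usual for best subset selection \citep{wainwright2009}, we compare a competitor with the truth through their union. Condition~\ref{cond:sf} makes the signal additive over the missed parents, while invariance ensures that the false parents carry no signal.

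\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $q=p^{3}e^{-m\lambda^{2}/64}$. We may assume $q\le1/2$, since the claim is otherwise empty. Fix a family $(v,B)$ and let $M=M_{v}(B)$. Every set used below has at most $2d$ elements, so $\nu\ge m/2$.

Let $Q\subset M\setminus B$ have size $l$, where $1\le l\le d$. By invariance, $\ell_{v}(B,B\cup Q)=0$. By Lemma~\ref{lem:tails}(a), the inequality
\begin{align}
\label{eq:false}
\hl_{v}(B,B\cup Q)\le\gamma|Q|/2
\end{align}
fails with probability at most $2^{l/2}e^{-m\lambda^{2}l/32}$. There are at most $p^{l}$ such sets. Hence \eqref{eq:false} holds for all of them, except with probability at most $\sum_{l\ge1}q^{l}\le2q$.

Next let $S\subset M$ satisfy $|S|\le d$, $|B\setminus S|=k\ge1$ and $|S\setminus B|\le2k$. Add the nodes of $B\setminus S$ to $S$ one at a time. Each is adjacent to $v$, so Condition~\ref{cond:sf} gives $\ell_{v}(S,S\cup B)\ge k\lambda^{2}=2\gamma k$. By Lemma~\ref{lem:tails}(b), the inequality
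\begin{align}
\label{eq:missed}
\hl_{v}(S,S\cup B)>\gamma|B\setminus S|
\end{align}
fails with probability at most $e^{-m\lambda^{2}k/64}$. There are at most $p^{3k}$ such sets for each $k$. Hence \eqref{eq:missed} holds for all of them, except with probability at most $2q$.

Suppose both events occur, and take any $S\subset M$ with $|S|\le d$ and $S\ne B$. Write $k=|B\setminus S|$, $l=|S\setminus B|$ and $U=S\cup B$. By \eqref{eq:false}, the criterion \eqref{eq:pls} at $S$ exceeds its value at $B$ by
\begin{align*}
\hl_{v}(S,U)-\hl_{v}(B,U)+\gamma(l-k)\;\ge\;\hl_{v}(S,U)+\gamma l/2-\gamma k.
\end{align*}
If $l>2k$, this is positive because $\hl_{v}(S,U)\ge0$. Otherwise $k\ge1$, and it is positive by \eqref{eq:missed}. So $B$ is the unique minimizer for $T=M$. Lemma~\ref{lem:monotone} extends this to all invariant sets containing $B$. A union bound over the at most $p^{2}2^{s}$ families completes the proof.
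\end{proof}

\subsection{Upper bound}

Call a triple \emph{null} if its partial correlation is zero. The next lemma shows that the decision to accept a node can rest on null and structural triples alone.

\begin{lemma}
\label{lem:sink}
Let $G$ be as in Lemma~\ref{lem:families}, and let $V$ be ancestral in $H\in[G]$. Form the lists \textup{(L1)} and \textup{(L2)} for some $v\in V$ and some $B\subset V\setminus\{v\}$.
\begin{enumerate}
\item[(a)] If $B=\pa_{H}(v)$ and $v$ has no child in $V$, then every triple in \textup{(L1)} is null and every triple in \textup{(L2)} is structural.
\item[(b)] Suppose that no triple in \textup{(L1)} is structural and no triple in \textup{(L2)} is null. Then edges inside $V$ can be reversed to give $H'\in[G]$ in which $B=\pa_{H'}(v)$ and $v$ has no child in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider an \emph{oracle run} of the procedure. It uses the same regressions and the same scanning rule, but accepts $v$ exactly when the hypothesis of Lemma~\ref{lem:sink}(b) holds. This run does not depend on the second half of the data. All listed triples have $|S|\le d$, so by Condition~\ref{cond:sf} none is both null and structural.

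Assume the event of Theorem~\ref{thm:uniform} for the first half. We claim that at each stage of the oracle run there is an $H\in[G]$ in which $V$ is ancestral and every deleted node has its assigned parent set. This holds initially with $H=G$. Suppose it holds at some stage, and let $v$ be a node of $V$ with no child in $V$. By (F4),
\begin{align*}
\pa_{H}(v)\subset V\setminus\{v\}\subset M_{v}(\pa_{H}(v)).
\end{align*}
Thus $\hB_{v}(V\setminus\{v\})=\pa_{H}(v)$, and $v$ would be accepted by Lemma~\ref{lem:sink}(a). So some node is accepted. Whichever it is, the DAG $H'$ from Lemma~\ref{lem:sink}(b) proves the claim for the next stage. The oracle run therefore outputs a member of $[G]$.

Now condition on the first half. Since $\sum_{j\le s}\binom{d}{j}\le(e(d+1)/s)^{s}$, the oracle run lists at most $2p^{4}(e(d+1)/s)^{s}$ triples. By Lemma~\ref{lem:tails}, a given null or structural triple is classified wrongly by the second half with probability at most $2e^{-m\lambda^{2}/64}$.

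Suppose none of these errors occurs. If the oracle rejects a node, then (L1) contains a structural triple or (L2) contains a null one, so the tests reject it too. If the oracle accepts a node, then Lemma~\ref{lem:sink}(a), applied to $H'$, shows that the tests accept it too. The two runs thus coincide. The total probability of failure is at most
\begin{align*}
8p^{5}\big(e(d+1)/s\big)^{s}e^{-m\lambda^{2}/64}\le\delta.&\qedhere
\end{align*}
\end{proof}

\subsection{Lower bound}

We use the graphs $G_{S}$ of Example~\ref{ex:hidden}. Graphs of this kind also underlie the query lower bounds cited in Section~\ref{sec:intro}. The statistical difficulty is that each model must have one vanishing partial correlation and keep exponentially many others away from zero, while the models remain close to each other.

\begin{prop}
\label{prop:hard}
There are absolute constants $N_{0}\ge3$ and $c_{1}>0$ with the following property. Let $N\ge N_{0}$ be a multiple of $3$, let $0<\lambda\le c_{1}/N$, and let $|K|=64N$. Then there are at least $2^{N}$ distinct sets $S_{\omega}\subset K$, and covariance matrices $\Sigma^{\omega}$ on $K\cup\{x,y\}$, such that:
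\begin{enumerate}
\item[(a)] the eigenvalues of $\Sigma^{\omega}$ lie in $[1/2,2]$;
\item[(b)] under $\Sigma^{\omega}$ we have $\rho_{xy|S_{\omega}}=0$, and every other partial correlation is at least $\lambda$ in absolute value;
\item[(c)] $\|\Sigma^{\omega}-\Sigma^{\omega'}\|_{F}\lesssim\lambda$ for all $\omega,\omega'$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use two standard bounds \citep[Chapter~2]{tsybakov2009}. By Fano's inequality, if $J$ laws are each within KL divergence $\kappa$ of a common law, then identifying one of them from $n$ observations has worst-case error at least $1-(n\kappa+\log2)/\log J$. For two laws at divergence at most $\kappa$, the worst-case error is at least $e^{-n\kappa}/4$.

First consider the $\binom{p}{2}$ models with unit variances, a single edge, and correlation $\lambda$ across that edge. Each is within divergence $-\frac12\log(1-\lambda^{2})\le\lambda^{2}$ of $\mathcal{N}_{p}(0,I)$, whose graph is empty. All these models lie in the subclass. The two bounds give $n^{*}\lambda^{2}\gtrsim\log p$ and $n^{*}\lambda^{2}\ge\log(1/(4\delta))$, so $n^{*}\gtrsim\log(p/\delta)/\lambda^{2}$.

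Now let $N$ be the largest multiple of $3$ with $64N+2\le s$ and $N\le c_{1}/\lambda$. If $N<N_{0}$, then $\min\{s,\lambda^{-1}\}$ is bounded by an absolute constant and we are done. Otherwise $N\asymp\min\{s,\lambda^{-1}\}$. Take the models of Proposition~\ref{prop:hard} and add independent standard normal variables, as isolated nodes, until there are $p$ nodes.

By (b), the model $\Sigma^{\omega}$ is Markov and $\lambda$-strongly faithful to $G_{S_{\omega}}$. This graph has at most $s\le d+1$ nonisolated nodes, so it meets the constraints on degrees and cliques. The equivalence classes are distinct by Example~\ref{ex:hidden}. By (a), the KL divergence between two of these models is $O(\|\Sigma^{\omega}-\Sigma^{\omega'}\|_{F}^{2})$, which is $O(\lambda^{2})$ by (c). Fano's inequality with $J\ge2^{N}$ gives $n^{*}\gtrsim N/\lambda^{2}$.
\end{proof}

\appendix

\section{Proofs of technical results}

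\subsection{Proof of Lemma~\ref{lem:families}}

(a) Reversing a covered edge exchanges the in-degrees of its endpoints. By (F2), every $H\in[G]$ therefore has in-degree at most $d$.

Let $C_{H}(v)$ consist of $v$ and those parents of $v$ in $H$ that are attached by reversible edges. Two such parents are adjacent, since the edges of a v-structure are not reversible. The edge between them is reversible by (F3). So $C_{H}(v)$ is an undirected clique. Every undirected clique is contained in $C_{G}(w)$, where $w$ is its last node in $G$. Hence there are at most $p2^{s}$ undirected cliques. A family is determined by $v$ and $C_{H}(v)$, because the other parents of $v$ are the same in every $H$.

(b) Two nodes that are consecutive in the order that $H$ induces on $C$ are joined by a covered edge. Reversing it gives a member of $[G]$ that still satisfies the hypothesis. Such transpositions generate every order on $C$. All edges inside $C$ are thus reversible. \qed

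\subsection{Proof of Lemma~\ref{lem:range}}

Standardize the variables and let $r_{i}$ be the correlation between the node $v$ and its parent $i$. By independence $\sum_{i}r_{i}^{2}<1$, so two parents satisfy $r_{i}^{2}+r_{j}^{2}\le2/d$. Then $r_{i}^{2}r_{j}^{2}\le d^{-2}$, and
\begin{align*}
\rho_{ij|v}^{2}=\frac{r_{i}^{2}r_{j}^{2}}{1-(r_{i}^{2}+r_{j}^{2})+r_{i}^{2}r_{j}^{2}}
\le\frac{d^{-2}}{1-2/d+d^{-2}}=\frac{1}{(d-1)^{2}}.
\end{align*}
The triple $(i,j\mid v)$ is structural, so $\lambda\le1/(d-1)$. \qed

\subsection{Proof of Lemma~\ref{lem:tails}}

Scale $X_{v}$ so that $\sigma_{v}^{2}(U)=1$.

(a) Let $l=|U\setminus S|$. Given the observations of $X_{U}$, the variables $\RSS_{v}(S)-\RSS_{v}(U)$ and $\RSS_{v}(U)$ are independent, with laws $\chi^{2}_{l}$ and $\chi^{2}_{\nu}$. By Markov's inequality, the probability in question is at most
\begin{align*}
\E\exp\Big(\frac{\chi^{2}_{l}-(e^{t}-1)\chi^{2}_{\nu}}{4}\Big)
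=2^{l/2}\Big(\frac{1+e^{t}}{2}\Big)^{-\nu/2}\le2^{l/2}e^{-\nu t/4}.
\end{align*}

(b) Put $z=e^{\ell/2}>1$. The pair $(\varepsilon_{v}(U),\varepsilon_{v}(S))$ is independent of $X_{S}$. Its variances are $1$ and $z^{2}$, and its covariance is $1$. Condition on the observations of $X_{S}$, and project the two sample vectors of errors onto the orthogonal complement of their span. In an orthonormal basis this gives $m-|S|\ge\nu$ independent copies $(a_{i},b_{i})$ of the pair. Moreover, $\RSS_{v}(S)=\sum_{i}b_{i}^{2}$ and $\RSS_{v}(U)\le\sum_{i}a_{i}^{2}$. So the event $\hl_{v}(S,U)\le\ell/2$ implies $\sum_{i}(a_{i}^{2}-b_{i}^{2}/z)\ge0$.

The formula for the moment generating function of a Gaussian quadratic form gives $\E\exp\big((a_{1}^{2}-b_{1}^{2}/z)/8\big)=\psi^{-1/2}$, where
\begin{align*}
\psi=1+\frac{z-1}{4}-\frac{z^{2}-1}{16z}\ge1+\frac{z-1}{8}\ge z^{1/8}=e^{\ell/16}.
\end{align*}
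Markov's inequality bounds the probability by $\psi^{-\nu/2}\le e^{-\nu\ell/32}$. \qed

\subsection{Proof of Lemma~\ref{lem:sink}}

(a) The triples in (L1) are null by (F4). For a triple in (L2), either one of $i,j$ is $v$ and the other is a parent of $v$, or both are parents of $v$ and the conditioning set contains $v$. In both cases the triple is structural.

(b) Since no triple in (L1) is structural, $B$ contains every neighbour of $v$ in $V$. It also contains every other parent $u$ of a child $z\in V$ of $v$. Otherwise $u\in V\setminus W$, and $v\to z\leftarrow u$ would be a v-structure with $z\in B$. Thus $\mb_{H}(v,V)\subset B$.

Fix a topological order of $H$. Let $z_{1},\ldots,z_{r}$ be the children of $v$ in $V$, listed from last to first, and put $W_{j}=W\setminus\{z_{1},\ldots,z_{j}\}$. Let $t\in\{0,\ldots,r\}$ be the largest index such that
\begin{align*}
\pa_{H}(z_{j})=W_{j}\quad\text{for all }1\le j\le t.
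\end{align*}
The set $R=\{z_{1},\ldots,z_{t}\}$ is a clique whose members all have the parent set $W_{t}$ outside $R$. By Lemma~\ref{lem:families}(b), $|R|\le s$, so $R$ is one of the sets used in (L2).

Let $V'$ be the set of nodes of $V$ that precede $z_{t}$, with $V'=V$ if $t=0$. This set is ancestral, and
\begin{align*}
\{v\}\cup\mb_{H}(v,V')\subset W_{t}\subset V'.
\end{align*}
If the first inclusion missed some $u\in W_{t}$, then $(v,u\mid W_{t}\setminus\{v,u\})$ would be a null triple in (L2), by (F4). So the first inclusion is an equality.

Suppose $t<r$. The last child of $v$ in $V'$ is $z_{t+1}$. By the equality just proved, $W_{t+1}$ contains $\pa_{H}(z_{t+1})$ and consists of predecessors of $z_{t+1}$. By the choice of $t$, some $u\in W_{t+1}$ is not a parent of $z_{t+1}$. Then $(z_{t+1},u\mid W_{t+1}\setminus\{u\})$ is a null triple in (L2), again by (F4). This is a contradiction.

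Hence $t=r$. Now $v$ has no child in $V'$, so $W_{r}=\{v\}\cup\pa_{H}(v)$. It follows that $R\cup\{v\}$ is a clique whose members all have the parent set $\pa_{H}(v)$ outside it. By Lemma~\ref{lem:families}(b), we may reorder this clique so that $v$ comes last. In the resulting DAG, $v$ has the parent set $\pa_{H}(v)\cup R=B$ and no child in $V$. \qed

\section{Auxiliary results for the lower bound}

This appendix proves Proposition~\ref{prop:hard}. We make $\cov(X_{x},X_{y}\mid X_{S})$ measure the extent to which $S$ fails to describe a codeword of a fixed code. A perturbation of size $O(\lambda)$ then singles out one codeword. The encoding by local views follows \citet{feige1996}, and the expansions are the walk sums of \citet{malioutov2006}.

Throughout, $\eta>0$ is a sufficiently small absolute constant, and the constants in $O(\cdot)$ do not depend on $\eta$.

\subsection{The code}

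We use the following theorem of \citet[Chapter~2]{gallager1963}. There is $c_{0}>0$ such that, for every large multiple $N$ of $3$, some binary $N\times2N$ matrix has six ones in each row, three ones in each column, and a kernel over $\mathbb{F}_{2}$ with minimum distance at least $c_{0}N$. We call the rows \emph{checks}, the columns \emph{bits}, and the elements $\omega$ of the kernel \emph{codewords}. There are at least $2^{N}$ codewords. Two distinct codewords differ on the bits of at least $c_{0}N/2$ checks.

A \emph{view} is a check together with one of the $32$ assignments of even parity to its six bits. Two views \emph{conflict} if they give different values to some bit. In particular, distinct views of one check conflict. Let $\Xi$ be the set of all views, and let $\Xi_{\omega}$ be the set of the $N$ views that agree with $\omega$. The sets $\Xi_{\omega}$ are exactly the conflict-free sets of $N$ views. Put
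\begin{align*}
K=\Xi\times\{1,2\},\qquad S_{\omega}=\Xi_{\omega}\times\{1,2\}.
\end{align*}
The second coordinate of a node $k\in K$ is its \emph{type}, and $c(k)$ denotes its check. Each check carries $64$ nodes.

\subsection{The covariance matrices}

Let $D$ be the $N\times N$ matrix with $D_{cc'}=1$ if the checks $c$ and $c'$ share a bit, and $D_{cc'}=0$ otherwise. Its row sums are at most $13$. We first find a symmetric matrix $Z\ge0$, with row sums $O(\eta^{2})$, such that
\begin{align}
\label{eq:Z}
Z=\frac{\eta^{2}}{N}\mathbf{1}\mathbf{1}^{T}+512(\eta D+Z)^{2}.
\end{align}
Iterate the right side, starting from $Z=0$. The iterates are symmetric and increase entrywise. If one iterate has row sums at most $\eta$, then the next has row sums at most $(1+512\cdot14^{2})\eta^{2}\le\eta$. So the iterates converge, and the limit has the required properties.

Define a symmetric matrix $E$ on $K$ as follows. The entry for $(\xi,1)$ and $(\xi',2)$ is $1$ if $\xi=\xi'$, is $-1$ if $\xi$ and $\xi'$ conflict, and is $0$ otherwise. Entries for nodes of the same type are $0$. Let
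\begin{align*}
A_{kl}=\eta E_{kl}+Z_{c(k)c(l)}.
\end{align*}
The row sums of $|E|$ are $O(1)$, so those of $|A|$ are $O(\eta)$. Since $Z\le\eta/2$, we have
\begin{align*}
Z_{c(k)c(l)}\le|A_{kl}|\le(\eta D+Z)_{c(k)c(l)}.
\end{align*}
Together with \eqref{eq:Z} and the count of $64$ nodes per check, this gives
\begin{align}
\label{eq:dominance}
|A_{kl}|\ge\eta^{2}/N\quad\text{for all }k,l,\qquad|A|^{2}\le|A|/8.
\end{align}
The purpose of $Z$ is to secure \eqref{eq:dominance}, which prevents cancellation in the partial correlations within $K$.

Put $\alpha=\eta^{2}/\sqrt{N}$ and $\tau=8\lambda/(c_{0}\eta^{4})$. We take $c_{1}$ so small that $\lambda\le c_{1}/N$ implies
\begin{align}
\label{eq:small}
\tau\le\eta^{2},\qquad\lambda\le\eta^{5}/(16N).
\end{align}
Define vectors $f^{\omega}$ and $g$ on $K$ by
\begin{align*}
f^{\omega}_{(\xi,1)}&=1,&f^{\omega}_{(\xi,2)}&=-\eta/4+\tau\,1\{\xi\in\Xi_{\omega}\},\\
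g_{(\xi,1)}&=-\eta/4,&g_{(\xi,2)}&=1.
\end{align*}
For $S\subset K$, let
\begin{align*}
F_{\omega}(S)=(f^{\omega}_{S})^{T}(I-A_{SS})^{-1}g_{S}.
\end{align*}

The construction has the following symmetry. Let $P$ and $P'$ be conflict-free sets of views that involve the same checks. Match the nodes of $P\times\{1,2\}$ and $P'\times\{1,2\}$ by check and type. This matching preserves $A$, $g$, and every part of $f^{\omega}$ except the term in $\tau$. In particular, $F^{*}=F_{\omega}(S_{\omega})$ does not depend on $\omega$. Finally, on the nodes $(K,x,y)$ set
\begin{align*}
\Sigma^{\omega}=\begin{pmatrix}
I-A&\alpha f^{\omega}&\alpha g\\
\alpha(f^{\omega})^{T}&1&\alpha^{2}F^{*}\\
\alpha g^{T}&\alpha^{2}F^{*}&1
\end{pmatrix}.
\end{align*}

\subsection{A gap lemma}

\begin{lemma}
\label{lem:gap}
If $S\ne S_{\omega}$, then $F^{*}-F_{\omega}(S)\ge\min\{\eta/8,\;c_{0}\tau N/4\}$.
\end{lemma}

\begin{proof}
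Write $S=(I_{1}\times\{1\})\cup(I_{2}\times\{2\})$, and let $e(S)$ be the number of conflicting pairs in $I_{1}\times I_{2}$.

\emph{Step 1: expansion.} The Neumann series writes $F_{\omega}(S)$ as the sum, over all walks $(k_{0},\ldots,k_{j})$ in $S$, of $f^{\omega}_{k_{0}}A_{k_{0}k_{1}}\cdots A_{k_{j-1}k_{j}}g_{k_{j}}$. Collect the terms $-\eta/4$ from walks of length $0$, and the terms $\eta E_{k_{0}k_{1}}$ from walks of length $1$ that start at type $1$. This gives $F_{\omega}(S)=\eta\Phi(S)+\mathcal{R}(S)$, where
\begin{align*}
\Phi(S)=|I_{1}\cap I_{2}|-\frac{|I_{1}|+|I_{2}|}{4}-e(S)
=\frac{|I_{1}\cap I_{2}|}{2}-\frac{|I_{1}\triangle I_{2}|}{4}-e(S).
\end{align*}
Fix a node $k$. The terms of $\mathcal{R}$ whose walk visits $k$ have total absolute value $O(\eta^{2})$. Indeed, length $0$ contributes at most $\tau$. Length $1$ contributes $O(\eta^{2})$ through $Z$ and $O(\eta^{3})$ through $E$. Each length $j\ge2$ contributes at most $(j+1)(O(\eta))^{j}$. Therefore
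\begin{align}
\label{eq:lipschitz}
|\mathcal{R}(S)-\mathcal{R}(S')|=O(\eta^{2})\,|S\triangle S'|\quad\text{for all }S,S'\subset K.
\end{align}

\emph{Step 2: the leading term.} For a check $c$, let $n_{c}$ and $d_{c}$ count its views in $I_{1}\cap I_{2}$ and in $I_{1}\triangle I_{2}$. Let $e_{c}$ count the conflicting ordered pairs in $(I_{1}\cap I_{2})^{2}$ whose first member belongs to $c$. Then $e_{c}\ge n_{c}(n_{c}-1)$ and $\sum_{c}e_{c}\le e(S)$. Call $c$ \emph{good} if $n_{c}=1$ and $d_{c}=e_{c}=0$, and let $t$ be the number of checks that are not good. Since $\Phi(S_{\omega})=N/2$,
\begin{align}
\label{eq:leading}
\Phi(S_{\omega})-\Phi(S)\ge\sum_{c}\Big(\frac{1-n_{c}}{2}+\frac{d_{c}}{4}+e_{c}\Big)\ge\frac{t}{4}.
\end{align}
For the last step, a summand is at least $1/2$ if $n_{c}=0$ and at least $3/2$ if $n_{c}\ge2$. If $n_{c}=1$, it is zero for a good check and at least $1/4$ otherwise.

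\emph{Step 3: the remainder.} Let $S^{\circ}$ and $S_{\omega}^{\circ}$ be the restrictions of $S$ and $S_{\omega}$ to the good checks. Then $S^{\circ}=P\times\{1,2\}$ for a conflict-free set $P$, with one view for each good check. Put $h=|P\setminus\Xi_{\omega}|$. By the symmetry above, $\Phi(S^{\circ})=\Phi(S_{\omega}^{\circ})$ and
\begin{align*}
\mathcal{R}(S_{\omega}^{\circ})-\mathcal{R}(S^{\circ})
=\tau\sum_{\xi\in P\setminus\Xi_{\omega}}\big[(I-A_{S^{\circ}S^{\circ}})^{-1}g_{S^{\circ}}\big]_{(\xi,2)}
\ge\frac{\tau h}{2},
\end{align*}
because each bracket is $1+O(\eta)$. The sets $S\setminus S^{\circ}$ and $S_{\omega}\setminus S_{\omega}^{\circ}$ have at most $64t$ nodes each. Combining this with \eqref{eq:lipschitz} and \eqref{eq:leading},
\begin{align*}
F^{*}-F_{\omega}(S)\ge\frac{\eta t}{4}-O(\eta^{2})\,t+\frac{\tau h}{2}\ge\frac{\eta t}{8}+\frac{\tau h}{2}.
\end{align*}
If $t\ge1$, this is at least $\eta/8$. If $t=0$, then $S=S_{\omega'}$ for a codeword $\omega'\ne\omega$, and $h\ge c_{0}N/2$.
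\end{proof}

\subsection{Proof of Proposition~\ref{prop:hard}}

(a) The operator norm of $A$ is $O(\eta)$. The vectors $\alpha f^{\omega}$ and $\alpha g$ have norm $O(\eta^{2})$. Also $|F_{\omega}(S)|=O(N)$ for every $S$, so $\alpha^{2}F_{\omega}(S)=O(\eta^{4})$. Hence $\Sigma^{\omega}-I$ has operator norm $O(\eta)$.

(c) Two of the matrices differ in at most $4N$ entries, each by $\alpha\tau$. So $\|\Sigma^{\omega}-\Sigma^{\omega'}\|_{F}\le2\eta^{2}\tau=16\lambda/(c_{0}\eta^{2})$, and $\eta$ is an absolute constant.

(b) By (a), every conditional covariance matrix has eigenvalues in $[1/2,2]$. It therefore suffices to show that each partial covariance, other than the one for $(x,y\mid S_{\omega})$, is at least $2\lambda$ in absolute value. For $S\subset K$, write $C_{ij}(S)=\cov(X_{i},X_{j}\mid X_{S})$. There are three kinds of pairs.

\emph{The pair $(x,y)$.} Here $C_{xy}(S)=\alpha^{2}(F^{*}-F_{\omega}(S))$, which vanishes at $S=S_{\omega}$. For every other $S$, Lemma~\ref{lem:gap} and \eqref{eq:small} give
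\begin{align*}
C_{xy}(S)\ge\min\Big\{\frac{\eta^{5}}{8N},\;\frac{c_{0}\eta^{4}\tau}{4}\Big\}\ge2\lambda.
\end{align*}

\emph{Pairs $(x,k)$ and $(y,k)$ with $k\in K$.} We have
\begin{align*}
\frac{C_{xk}(S)}{\alpha}=f^{\omega}_{k}+(f^{\omega}_{S})^{T}(I-A_{SS})^{-1}A_{Sk}
=f^{\omega}_{k}+\eta\sum_{l\in S}f^{\omega}_{l}E_{lk}+O(\eta^{2}).
\end{align*}
If $k$ has type $1$, this is $1+O(\eta)$. If $k$ has type $2$, only nodes $l$ of type $1$ contribute to the sum, so it equals $\eta(z-1/4)+O(\eta^{2})$ for an integer $z$. In both cases $\alpha\eta/5\le|C_{xk}(S)|\le2\alpha$. The same argument, with the types exchanged, gives these bounds for $C_{yk}(S)$.

Conditioning on $X_{y}$ as well changes $C_{xk}(S)$ by $C_{xy}(S)C_{yk}(S)/C_{yy}(S)=O(\eta^{4}\alpha)$, and likewise with $x$ and $y$ exchanged. So all these partial covariances are at least $\alpha\eta/8=\eta^{3}/(8\sqrt{N})\ge2\lambda$ in absolute value.

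\emph{Pairs $(k,l)$ in $K$.} Here $C_{kl}(S)=-A_{kl}-A_{kS}(I-A_{SS})^{-1}A_{Sl}$. By \eqref{eq:dominance}, the second term has absolute value at most
\begin{align*}
\sum_{j\ge2}(|A|^{j})_{kl}\le|A_{kl}|\sum_{j\ge2}8^{1-j}=\frac{|A_{kl}|}{7}.
\end{align*}
Thus $|C_{kl}(S)|\ge6\eta^{2}/(7N)$. By the previous case, conditioning on $X_{x}$, on $X_{y}$, or on both changes this by $O(\alpha^{2})=O(\eta^{4}/N)$. So these partial covariances are at least $\eta^{2}/(2N)\ge2\lambda$ in absolute value. \qed

\end{document}
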